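# A short proof of the enumeration of chordal graphs with bounded tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellví, Drmota, Noy and Requilé proved that the number of labelled $k$-connected chordal graphs with $n$ vertices and tree-width at most $t$ is $c\,n^{-5/2}\gamma^n n!\,(1+O(1/n))$, and that the clique counts satisfy a joint central limit theorem. We give a short proof of both results. The original proof carries multivariate singular expansions through an induction on $k$. We show that the coefficient estimate itself, stated for arbitrary positive clique weights, is a sufficient induction hypothesis.

## 1. Introduction

Fix $t\ge1$. A graph is *$k$-connected* if it has at least $k$ vertices and cannot be disconnected by deleting fewer than $k$ vertices. In particular, every graph is $0$-connected. Let $\mathcal C_k$ be the class of labelled $k$-connected chordal graphs of tree-width at most $t$, and let $\mathcal C_{k,n}$ be the set of those with vertex set $[n]$. Write $|G|$ for the number of vertices of $G$ and $N_i(G)$ for its number of $i$-cliques.

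**Theorem 1** (Castellví, Drmota, Noy and Requilé [3, Theorems 1.1 and 1.2]). *Let $0\le k\le t$.*

*(a) There are constants $c_{t,k}>0$ and $\gamma_{t,k}>1$ such that*
$$|\mathcal C_{k,n}|=c_{t,k}\,n^{-5/2}\,\gamma_{t,k}^{\,n}\,n!\,\bigl(1+O(1/n)\bigr).$$

*(b) Let $\mathbf X_n=(N_2(G),\dots,N_t(G))$, where $G$ is uniform in $\mathcal C_{k,n}$. There are a vector $\alpha$ with positive entries and a positive semi-definite matrix $\Sigma$ such that*
$$\frac{\mathbb E\,\mathbf X_n}{n}\to\alpha,\qquad \frac{\operatorname{Cov}\mathbf X_n}{n}\to\Sigma,\qquad \frac{\mathbf X_n-\mathbb E\,\mathbf X_n}{\sqrt n}\xrightarrow{d}\mathcal N(0,\Sigma).$$

We deduce both parts from a weighted estimate. For $u=(u_1,\dots,u_{t+1})$, put
$$w(G)=\prod_{i=1}^{t+1}u_i^{N_i(G)},\qquad g_{k,n}(u)=\frac1{n!}\sum_{G\in\mathcal C_{k,n}}w(G).$$

**Theorem 2.** *Let $0\le k\le t$. There are positive functions $c_k$ and $\rho_k$ on $(0,\infty)^{t+1}$, with $c_k$ continuous and $\rho_k$ real-analytic, such that*
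$$g_{k,n}(u)=c_k(u)\,n^{-5/2}\,\rho_k(u)^{-n}\bigl(1+O(1/n)\bigr) \tag{1}$$
*locally uniformly in $u$. Moreover, $\rho_k(1,\dots,1)<1$ and $\partial\rho_k/\partial u_i<0$ for all $i$.*

### Previous work

The case $k=t$ is that of $t$-trees, which were counted exactly by Beineke and Pippert [1] and Moon [12]. Wormald [13] found the functional equation that relates $k$-connected to $(k+1)$-connected chordal graphs.

To my knowledge, the only previous proof of Theorem 1 is the one in [3]. It descends from $k=t$ using Wormald's equation. The difficulty is to show that the equation is *subcritical* at every level, meaning that its branch point lies strictly inside the domain of convergence. For this purpose [3] develops a theory of "proper, fully movable singularity functions". The later work of Castellví and Stufler [4] takes both the theorem and the subcriticality from [3].

### What is new

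The contribution is the proof. We keep Wormald's equation and the descent on $k$, and replace the theory of singularity functions by two short arguments.

1. **Subcriticality follows from (1) at the previous level.** The relevant derivative marks two $k$-cliques, so it multiplies the $n$th coefficient by a factor of order $n^2$. Since $\sum n^2\cdot n^{-5/2}=\infty$, this derivative is infinite at its radius of convergence. The intermediate value theorem then gives an interior branch point.
2. **The root is removed by a variance bound.** The number of possible roots is at least linear in $n$ and has variance $O(n)$. Dividing by its mean therefore costs only a factor $1+O(1/n)$.

This makes the following parts of [3] unnecessary:

- the classes of singularity functions (Definitions 3.2–3.4);
- the changes of leading variable by Weierstrass preparation (Lemma 3.5);
- the transfer of singular expansions through derivatives, integrals and implicit equations (Lemmas 3.6 and 3.7);
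- the separate base case, which uses the tree function and the dissymmetry theorem (Proposition 3.8).

We also prove Wormald's equation directly, without the analysis of commuting cuts in [3, §2.1].

Two ideas have precedents. That an infinite derivative forces subcriticality is familiar from ordinary block decompositions (see [9, 10]). It is also used in [3, Lemma 3.7], where the divergence is read off from a singular expansion. Concentration of the number of roots is used in [4], as a consequence of Theorem 1, to compare rooted and unrooted random graphs.

## 2. Quoted results

We use three classical facts about a nonempty chordal graph [6, 7].

- It has a *simplicial* vertex, that is, one whose neighbourhood is a clique.
- Each of its inclusion-minimal separating sets is a clique.
- Its tree-width is its clique number minus one.

From probability we use the continuity theorem for moment generating functions [5], together with the Cramér–Wold device. If the moment generating functions of random vectors $W_n$ converge everywhere to that of a normal vector $W$, then $W_n\to W$ in distribution. By uniform integrability, all moments converge too.

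From analytic combinatorics we use only the textbook theorem on a single equation, which [3] also uses. It goes back to Bender [2] and Meir and Moon [11]. The version with parameters is [8, Theorem 2.21]; see also [9, §§3.1–3.2].

**Theorem A** (smooth implicit-function schema). *Let $F(x,z,u)$ be a power series in $x$, $z$ and a vector $u$, with nonnegative coefficients and $F(0,z,u)=0$. Let $Z(x,u)$ be the power series solution of $Z=F(x,Z,u)$. Suppose that $(x_0,z_0,u^0)$ has positive coordinates, lies in the interior of the domain of convergence of $F$, and satisfies*
$$F=z_0,\qquad F_z=1,\qquad F_x>0,\qquad F_{zz}>0.$$
*Suppose also that $[x^n]Z(x,u^0)>0$ for all large $n$. Then, uniformly for $u$ in a complex neighbourhood of $u^0$,*
$$[x^n]Z(x,u)=d(u)\,n^{-3/2}\rho(u)^{-n}\bigl(1+O(1/n)\bigr).$$
*Here $d$ and $\rho$ are analytic, and positive for real $u$. The function $\rho$ is given by the analytic solution $(x,z)=(\rho(u),\tau(u))$ of the system $F=z$, $F_z=1$ that equals $(x_0,z_0)$ at $u^0$.*

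Theorem A assumes subcriticality. We prove that hypothesis in Section 4.

## 3. Wormald's equation

**Lemma 3.** *Let $1\le k\le t+1$ and $G\in\mathcal C_{k,n}$. Then*
$$N_k(G)\ge n-k+1\qquad\text{and}\qquad \sum_{i\ge1}N_i(G)\le 2^t n.$$
*Moreover, $\mathcal C_{t+1}=\{K_{t+1}\}$.*

*Proof.* If $n=k$, then $G=K_k$ and the bounds hold. If $n>k$, let $v$ be a simplicial vertex. Then $k\le\deg v\le t$, which is impossible when $k=t+1$. The vertex $v$ lies in at least one $k$-clique and in at most $2^t$ cliques. Also $G-v\in\mathcal C_k$, because any path through $v$ can skip $v$. The bounds follow by induction on $n$. ∎

For the rest of this section, fix $1\le k\le t$. We use the following gluing property.

> **(G)** If $G=G'\cup G''$ and $G'\cap G''$ is a $k$-clique $S$, then $G\in\mathcal C_k$ if and only if $G',G''\in\mathcal C_k$.

Indeed, every clique and every induced cycle of $G$ lies in $G'$ or in $G''$, which settles chordality and tree-width. If $G'$ and $G''$ are $k$-connected, so is $G$, because deleting fewer than $k$ vertices leaves a vertex of $S$. The converse holds because a path that leaves one of the two parts and returns can be shortcut inside $S$.

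A *rooted graph* is a graph $G\in\mathcal C_k$ with a distinguished ordered $k$-clique $K$, its *root*. It is a *branch* if $G-K$ is nonempty and connected. By (G), a rooted graph is uniquely a set of branches glued along their roots, with one branch for each component of $G-K$.

**Lemma 4.** *The branches with root $K$ are exactly the graphs obtained as follows. Take $B\in\mathcal C_{k+1}$ containing $K$. On each $k$-clique $Q\ne K$ of $B$, glue a rooted graph $G_Q$ by its root, where $G_Q=Q$ is allowed. The branch determines $B$ and all the $G_Q$.*

*Proof.* Let $G$ be obtained in this way. Then $G\in\mathcal C_k$ by (G). The graph $B-K$ is nonempty and connected. Since $|Q\cap K|<k$, each $G_Q-K$ is connected and meets $B-K$. So $G$ is a branch.

The $k$-set $Q$ separates $G_Q-Q$ from the nonempty set $K\setminus Q$. Hence $B$ contains every $(k+1)$-connected subgraph of $G$ that contains $K$, and this determines $B$. Each component of $G-B$ lies in some $G_Q$, and by $k$-connectivity its neighbourhood is exactly $Q$. This determines the $G_Q$.

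We show by induction on $|G|$ that every branch $G$ arises. If $G\in\mathcal C_{k+1}$, take $B=G$. Otherwise $G$ has a separating set $S$ of size $k$. It is minimal, hence a clique, and $S\neq K$ because $G$ is a branch. Write $G=G'\cup G''$ with $G'\cap G''=S$, where $G'-S$ is the component of $G-S$ that contains $K\setminus S$.

Both parts lie in $\mathcal C_k$ by (G). The part $G'$ is a smaller branch, since $S\setminus K\ne\emptyset$ and paths of $G-K$ can be shortcut inside $S\setminus K$. So $G'$ has the stated form. The clique $S$ lies in one of its graphs $G_Q$, with $Q=S$ if $S\subseteq B$. Gluing $G''$ to that $G_Q$ gives the stated form for $G$. ∎

We now pass to exponential generating functions. Leave the root vertices unlabelled and let $x$ mark the other vertices. Give a rooted graph the weight $w(G)/w(K_k)$, which records the cliques not contained in the root.

A graph $G$ on $[n]$ has $k!\,N_k(G)$ possible roots, and forgetting the labels of the root is an $n!/(n-k)!$-to-one map. So, with $\kappa=k!/w(K_k)$, rooted graphs have the generating function
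$$Y(x,u)=\kappa\sum_{G\in\mathcal C_k}N_k(G)\,w(G)\,\frac{x^{|G|-k}}{|G|!}. \tag{2}$$
Likewise, if $y$ marks the non-root $k$-cliques, the rooted graphs that lie in $\mathcal C_{k+1}$ have the generating function
$$\Phi(x,y,u)=\kappa\sum_{B\in\mathcal C_{k+1}}N_k(B)\,w(B)\,y^{N_k(B)-1}\,\frac{x^{|B|-k}}{|B|!}. \tag{3}$$

In Lemma 4, order each $Q$ by a fixed rule. Every clique of the branch not contained in $K$ either lies in $B$, or lies in exactly one $G_Q$ without being contained in $Q$. Thus weights multiply, and branches have the generating function $\Phi(x,Y,u)$. Taking sets of branches gives Wormald's equation
$$Y=\exp\Phi(x,Y,u). \tag{4}$$

The series $\Phi$ has nonnegative coefficients. Since $\mathcal C_{k+1}\subseteq\mathcal C_k$, Lemma 3 gives
$$2\le |B|-k+1\le N_k(B)\le 2^t|B|\qquad(B\in\mathcal C_{k+1}). \tag{5}$$
In particular, every monomial of $\Phi$ is divisible by $xy$. By Lemma 3 again, its total degree is at most $L$ times its degree in $x$, for a constant $L=L(t)$. Therefore, for positive $x,y,u$ and $s\ge1$,
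$$0<\Phi\le y\,\Phi_y,\qquad \Phi(sx,sy,su)\le\Phi(s^Lx,y,u). \tag{6}$$

## 4. Proof of Theorem 2 for $k\ge1$

We use downward induction on $k$. Let $1\le k\le t$, and if $k<t$, assume (1) for $k+1$.

### Step 1. An interior branch point exists

Fix a positive vector $u$ and omit it from the notation. For $y>0$, let $u'$ be $u$ with $u_k$ replaced by $yu_k$. By (3),
$$y\,\Phi_y(x,y)=\frac{\kappa}{y}\sum_{B\in\mathcal C_{k+1}}N_k(B)\bigl(N_k(B)-1\bigr)\,w(B)\,y^{N_k(B)}\,\frac{x^{|B|-k}}{|B|!}.$$
If $k<t$, then (5) and the induction hypothesis give
$$[x^{n-k}]\;y\,\Phi_y(x,y)=\Theta\bigl(n^2g_{k+1,n}(u')\bigr)=\Theta\bigl(n^{-1/2}R^{-n}\bigr),\qquad R=\rho_{k+1}(u').$$
So this series in $x$ has radius of convergence $R$ and diverges at $R$. If $k=t$, it is a positive multiple of $x$, and we put $R=\infty$.

In both cases, $y\Phi_y(x,y)$ increases continuously from $0$ to $\infty$ as $x$ runs through $[0,R)$. Hence there is a unique $\xi(y)\in(0,R)$ with
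$$y\,\Phi_y(\xi(y),y)=1.$$

Choose $s>1$ with $s^L\xi(y)<R$. By (6), $\Phi$ converges at $(s\xi(y),sy,su)$. Thus $(\xi(y),y,u)$ is an interior point of the domain of convergence of $\Phi$. Since $\Phi_{xy}>0$, the implicit function theorem shows that $\xi$ is continuous.

By (6) we also have $0<\Phi(\xi(y),y)\le1$. So the continuous map $y\mapsto\exp\Phi(\xi(y),y)$ sends $[1,e]$ into $(1,e]$, and it has a fixed point $y_0>1$. With $x_0=\xi(y_0)$, we have found an interior point at which
$$y_0=\exp\Phi(x_0,y_0),\qquad y_0\,\Phi_y(x_0,y_0)=1. \tag{7}$$

### Step 2. Counting rooted graphs

By (4), the series $Z=Y-1$ satisfies $Z=F(x,Z,u)$, where
$$F(x,z,u)=\exp\Phi(x,1+z,u)-1.$$
This series has nonnegative coefficients and vanishes at $x=0$. Put $z_0=y_0-1>0$. The point $(x_0,z_0,u)$ is interior to the domain of convergence of $F$, and (7) says that $F=z_0$ and $F_z=1$ there. Also $F_x=e^\Phi\Phi_x>0$ and $F_{zz}\ge e^\Phi\Phi_y^2>0$. Finally, $[x^n]Z>0$ for all $n\ge1$, because $\mathcal C_k$ contains all $k$-trees.

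So Theorem A applies. By (2), uniformly in a complex neighbourhood of the chosen $u$,
$$r_n(u):=\frac1{n!}\sum_{G\in\mathcal C_{k,n}}N_k(G)\,w(G)=h(u)\,n^{-3/2}\rho(u)^{-n}\bigl(1+O(1/n)\bigr), \tag{8}$$
where $h=d\rho^k/\kappa$.

The function $\rho$ has the two further properties claimed in Theorem 2. First, differentiating $\tau=F(\rho,\tau,u)$ and using $F_z=1$ gives
$$\partial\rho/\partial u_i=-F_{u_i}/F_x.$$
This is negative, because $u_i$ occurs in the term $B=K_{t+1}$ of (3) with exponent $\binom{t+1}{i}-\binom ki>0$. Second, at $u=(1,\dots,1)$ the term $B=K_{k+1}$ of (3) is $xy^k$. Hence $\rho=x_0<x_0y_0^k\le\Phi(x_0,y_0)\le1$.

### Step 3. Removing the root

For positive $u$, choose $G\in\mathcal C_{k,n}$ with probability proportional to $N_k(G)w(G)$, and let $N=N_k(G)$. Then
$$g_{k,n}=r_n\,\mathbb E[1/N].$$

With $D=u_k\,\partial/\partial u_k$, the mean of $N$ is $m=D\log r_n$ and its variance is $D^2\log r_n$. By (8), for large $n$ the functions $\log(n^{3/2}\rho^nr_n)$ are analytic and uniformly bounded in a complex neighbourhood of $u$. By Cauchy's estimate, their first two derivatives are uniformly bounded in a smaller neighbourhood. Hence, locally uniformly,
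$$m=\mu n+O(1),\qquad \operatorname{Var}N=O(n),\qquad\text{where }\mu=-D\log\rho>0.$$

Take expectations in the identity
$$\frac1N=\frac1m-\frac{N-m}{m^2}+\frac{(N-m)^2}{m^2N}.$$
The middle term has mean zero. Since $N\ge n-k+1$ by Lemma 3, the last term has mean $O(n/n^3)$. Therefore
$$\mathbb E[1/N]=\frac1{\mu n}\bigl(1+O(1/n)\bigr).$$

Together with (8), this proves (1) near every positive $u$, with $c_k=h/\mu$ and $\rho_k=\rho$. These locally defined functions agree on overlaps, because (1) determines them. The induction is complete. ∎

## 5. Proof of Theorem 2 for $k=0$

All estimates in this section are locally uniform in $u$. Put $a_n=g_{0,n}\rho_1^n$ and $b_n=g_{1,n}\rho_1^n$, with $a_0=1$ and $b_0=0$. A graph is the set of its components, so
$$\sum_n a_nx^n=\exp\sum_n b_nx^n. \tag{9}$$

We know that $b_n=c_1n^{-5/2}(1+O(1/n))$. In particular $b_n\le Cn^{-5/2}$ for some $C$, the sum $\beta=\sum b_n$ is finite and continuous in $u$, and $\sum a_n=e^\beta$. In a composition of $n$ into $j$ parts, some part is at least $n/j$. Expanding the exponential therefore gives
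$$a_n\le\sum_{j\ge1}\frac1{j!}\,j\,C\,(n/j)^{-5/2}\beta^{j-1}=O(n^{-5/2}).$$

Differentiating (9) gives
$$na_n=\sum_{i=0}^{n-1}a_i\,(n-i)\,b_{n-i}.$$
The terms with $i>n/2$ contribute $O(n^{-5/2})$, since $\sum jb_j<\infty$. For $i\le n/2$ we have
$$(n-i)\,b_{n-i}=c_1n^{-3/2}+O\bigl((i+1)\,n^{-5/2}\bigr).$$
Now $\sum(i+1)a_i<\infty$ and $\sum_{i\le n/2}a_i=e^\beta+O(n^{-3/2})$. It follows that
$$na_n=c_1e^\beta n^{-3/2}+O(n^{-5/2}).$$
This is (1) with $\rho_0=\rho_1$ and $c_0=c_1e^\beta$. ∎

## 6. Proof of Theorem 1

Part (a) is Theorem 2 at $u=(1,\dots,1)$.

For part (b), we treat the full vector $\mathbf N_n=(N_1(G),\dots,N_{t+1}(G))$, where $G$ is uniform in $\mathcal C_{k,n}$. For $s\in\mathbb R^{t+1}$, write $e^s=(e^{s_1},\dots,e^{s_{t+1}})$ and $\lambda(s)=-\log\rho_k(e^s)$. Let $\alpha$ and $\Sigma$ be the gradient and the Hessian of $\lambda$ at $0$. The entries of $\alpha$ are positive by Theorem 2.

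Put $W_n=(\mathbf N_n-n\alpha)/\sqrt n$. We have $\mathbb E\,e^{s\cdot\mathbf N_n}=g_{k,n}(e^s)/g_{k,n}(1,\dots,1)$. Since (1) is locally uniform and $c_k$ is continuous, for each fixed $s$,
$$\log\mathbb E\,e^{s\cdot W_n}=n\bigl(\lambda(s/\sqrt n)-\lambda(0)\bigr)-\sqrt n\,s\cdot\alpha+o(1)\;\longrightarrow\;\tfrac12\,s^{\mathsf T}\Sigma s.$$
The left side is convex in $s$, so $\Sigma$ is positive semi-definite.

By the continuity theorem, $W_n\to\mathcal N(0,\Sigma)$ in distribution, $\mathbb E\,W_n\to0$ and $\operatorname{Cov}W_n\to\Sigma$. Thus
$$\mathbb E\,\mathbf N_n=n\alpha+o(\sqrt n),\qquad \frac{\operatorname{Cov}\mathbf N_n}{n}\to\Sigma,\qquad \frac{\mathbf N_n-\mathbb E\,\mathbf N_n}{\sqrt n}\xrightarrow{d}\mathcal N(0,\Sigma).$$
Restricting to the coordinates $2,\dots,t$ gives (b). ∎
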